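# A space $\mathcal C(K)$ with a $\mathcal C^1$ norm and no $\mathcal C^2$ norm

Claude

*Autonomous unpublished manuscript*

## Introduction

Talagrand [9] found an equivalent Fréchet differentiable norm on the space of continuous functions on an ordinal. Haydon [6] showed that linear operators of the kind used there give more, namely norms of class $\mathcal C^\infty$. The same improvement has since been obtained for other classes of spaces. If $L$ is a tree and $\mathcal C_0(L)$ has an equivalent $\mathcal C^1$ norm, then it has an equivalent $\mathcal C^\infty$ norm [7]. Hájek [4] constructed a $\mathcal C^\infty$ norm on $\mathcal C(K)$ whenever $K^{(\omega_1)}$ is empty. Hájek and Haydon [5] did so whenever $\mathcal C(K)^*$ has an equivalent locally uniformly rotund dual norm, which is the classical sufficient condition for a $\mathcal C^1$ renorming. Haydon's conjecture, made in [7] and restated in the introduction to [5], is that for every compact $K$ a $\mathcal C^1$ renorming of $\mathcal C(K)$ implies a $\mathcal C^\infty$ renorming.

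We shall show that the conjecture is false, and that it fails already at the second derivative. *There is a scattered compact space $K$ such that $\mathcal C(K)$ has an equivalent $\mathcal C^1$ norm but no equivalent $\mathcal C^2$ norm.* Indeed, no equivalent norm on this space has a locally uniformly continuous derivative, and none depends locally on finitely many functionals. No additional set-theoretic axioms are used.

The first part of the paper gives a criterion for the existence of a $\mathcal C^1$ norm. In place of one operator with values in $c_0$, it asks for a sequence of operators whose values come ever closer to $c_0$. In the second part we construct $K$ and check that the criterion applies. In the third we show that any smooth norm on $\mathcal C(K)$ has to reproduce a certain pattern at arbitrarily small scales, and that this rules out a continuous second derivative.

All Banach spaces are real, all topological spaces are Hausdorff, and $\mathbb N=\{1,2,\dots\}$. Our general reference is [2]. Smoothness conditions on a norm are imposed only away from $0$. On spaces of functions, $\|\cdot\|$ is the supremum norm. When $L$ is locally compact and scattered, we identify $\mathcal C_0(L)^*$ with $\ell_1(L)$ and treat its elements as measures. A function *depends locally on finitely many functionals* if each point has a neighbourhood on which the function is determined by the values of finitely many continuous linear forms. For a norm, the point $0$ is again excepted.

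We use the following standard facts, which may be found in [8]. A continuous convex function $P$ is Fréchet differentiable at $f$ if and only if
$$
\omega(P,f)=\limsup_{h\to0}\frac{P(f+h)+P(f-h)-2P(f)}{\|h\|}
$$
is zero. If this holds everywhere, then $P$ is of class $\mathcal C^1$. Next, suppose that $\phi$ is continuous, convex, and bounded below on a non-empty closed convex set $\Gamma$, and let $\kappa>0$. Ekeland's principle and the sum rule for subdifferentials give a point $g_0\in\Gamma$ and a subgradient $\mu$ of $\phi$ at $g_0$ such that
$$
\langle\mu,g-g_0\rangle\ge-\kappa\|g-g_0\|\qquad(g\in\Gamma).\tag{1}
$$

Higher smoothness enters only through the next proposition. It is a special case of Hájek's results on smooth functions on $c_0$ [3], and we include a short proof.

**Proposition 1.** *Suppose that a real function $\phi$ has a uniformly continuous derivative on the open ball of centre $f$ and radius $\rho$ in $\mathcal C_0(L)$. If $b_1,b_2,\dots$ are disjointly supported and $\|b_j\|<\rho$, then $\inf_j\phi(f+b_j)\le\phi(f)$.*

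*Proof.* We may take $\rho=1$. Suppose that $\phi(f+b_j)\ge\phi(f)+\eta$ for all $j$, where $\eta>0$. Let $M$ be a bound for $\|\phi'\|$ on the ball. Choose integers $p>6M/\eta$ and $q$ such that $\|\phi'(g)-\phi'(h)\|\le\eta/4$ whenever $\|g-h\|\le1/q$. Put $n=p^q+1$ and average over permutations:
$$
\psi(\lambda)=\frac1{n!}\sum_\pi\phi\Bigl(f+\sum_{j=1}^n\lambda_jb_{\pi(j)}\Bigr)\qquad(\lambda\in[0,1]^n).
$$
Then $\psi$ is symmetric, its gradient has $\ell_1$ norm at most $M$, and $\psi(e_n)\ge\psi(0)+\eta$.

Let $J_0\supseteq\dots\supseteq J_q$ be sets of indices with $|J_k|\le\kappa|J_{k-1}|$. Start from a point that vanishes on $J_0$, and add the vectors $q^{-1}1_{J_1},\dots,q^{-1}1_{J_q}$ in turn. Before step $k$ the point is constant on $J_{k-1}$, so the partial derivatives with indices in $J_{k-1}$ are equal. The derivative in the direction $1_{J_k}$ therefore has modulus at most $\kappa M$. Altogether, $\psi$ changes by at most $\kappa M+\eta/4$.

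Do this first from $e_n$, with $J_k=\{1,\dots,p^{q-k}\}$ and $\kappa=1/p$. Do it again from $0$, with the sets $J_k\cup\{n\}$ and $\kappa=2/p$. The two paths end at the same point. Hence $\eta\le3M/p+\eta/2<\eta$, which is absurd. ∎

## Continuously differentiable norms

**Theorem 1.** *Let $L$ be locally compact, and let $H_0\supseteq H_1\supseteq\cdots$ be closed subsets with empty intersection, all points of $L\setminus H_0$ being isolated. Put $M_n(f)=\|f|_{H_n}\|$. Suppose that there are a constant $C\ge1$ and linear operators $T_l:\mathcal C_0(L)\to\ell_\infty(H_0)$ $(l\in\mathbb N)$, of norm at most $C$, such that for every $f$:*

1. *$(T_lf)(x)\to f(x)$ as $l\to\infty$, for each $x\in H_0$;*
2. *$\operatorname{dist}(T_lf,c_0(H_0))\le CM_l(f)$ for each $l$.*

*Then $\mathcal C_0(L)$ has an equivalent norm of class $\mathcal C^1$.*

We begin with a smooth substitute for the supremum. It is an additive version of the generalized Orlicz norms used in [5].

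**Lemma 1.** *Let $(\epsilon_\iota)_{\iota\in I}$ be a bounded family of positive numbers. There is a convex, order-preserving function $\Sigma:\ell_\infty(I)\to\mathbb R$ such that*
$$
\Sigma(v+c1)=\Sigma(v)+c,\qquad \sup_\iota v_\iota\le\Sigma(v)\le\sup_\iota(v_\iota+\epsilon_\iota).
$$
*In particular, $\Sigma$ is $1$-Lipschitz. Suppose that, for some $c<\sup_\iota v_\iota$, we have $v_\iota+\epsilon_\iota\le c$ for all but finitely many $\iota$. Then, near $v$, the function $\Sigma$ is a $\mathcal C^\infty$ function of finitely many coordinates, and its partial derivatives are non-negative with sum $1$.*

*Proof.* Take a non-negative convex $\mathcal C^\infty$ function $\psi$ that vanishes exactly on $(-\infty,-1]$ and has $\psi(0)=1$. Define
$$
\Sigma(v)=\inf\Bigl\{a:\ \sum_\iota\psi\bigl((v_\iota-a)/\epsilon_\iota\bigr)\le1\Bigr\}.
$$
The first assertions are immediate. Under the last hypothesis, only a fixed finite set of terms contributes to the sum on a neighbourhood of $(v,\Sigma(v))$. At that point the sum equals $1$ and has a negative derivative with respect to $a$, so the Implicit Function Theorem applies. The statement about partial derivatives follows from monotonicity and the identity $\Sigma(v+c1)=\Sigma(v)+c$. ∎

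*Proof of Theorem 1.* We construct convex functions $P_n$ close to $M_n$, each defined in terms of the later ones. As in [7, Section 1], the recursion is solved by the contraction principle.

Let $\mathcal P$ be the set of sequences $(P_n)_{n\ge0}$ of convex, $2$-Lipschitz functions on $\mathcal C_0(L)$ satisfying
$$
\max\{M_n(f),2^{-n}\}\le P_n(f)\le M_n(f)+2^{-n}(3+\|f\|).\tag{2}
$$
This set contains $(M_n+2^{-n})_n$, and is complete for the metric
$$
d(P,Q)=\sup_{n,f}\frac{|P_n(f)-Q_n(f)|}{3+\|f\|}.
$$
By compactness $M_n(f)\to0$, so (2) implies that $P_n(f)\to0$ for every $f$.

Put $\beta_l=2^{-l}/(20C)$. Given $P\in\mathcal P$ and $n\ge0$, let
$$
R_n=2C\sum_{l>n}\beta_lP_l .
$$
The coefficients here have sum $2^{-n}/10$, so $0\le R_n(f)\le2^{-n}(3+2\|f\|)/10$. Let $I_n$ consist of a symbol $*$ and all triples $(x,l,\pm)$ with $x\in H_n$ and $l>n$. Define
$$
\begin{aligned}
v_*(f)&=2^{-n}+R_n(f),&\epsilon_*&=2^{-n},\\
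v_{x,l,\pm}(f)&=\pm f(x)+\beta_l\bigl(\pm(T_lf)(x)-2CP_l(f)\bigr)+R_n(f),\qquad&\epsilon_{x,l,\pm}&=2^{-l-1}\beta_l ,
\end{aligned}
$$
and set $\widetilde P_n(f)=\Sigma(v(f))$.

The negative multiple of $P_l$ cancels one term of $R_n$. Thus every $v_\iota$ is an affine function plus a combination of the $P_j$, with non-negative coefficients of sum at most $1/10$. In particular, every $v_\iota$ is convex and $2$-Lipschitz, and so is $\widetilde P_n$. Since $2CP_l\ge CM_l+2^{-l}$, we have
$$
v_{x,l,\pm}(f)+\epsilon_{x,l,\pm}\le M_n(f)+R_n(f)+\beta_l\bigl(|(T_lf)(x)|-CM_l(f)-2^{-l-1}\bigr).\tag{3}
$$
Together with the bound for $R_n$, this gives the upper estimate in (2) for $\widetilde P_n$.

We next claim that
$$
\sup_\iota v_\iota(f)>M_n(f)+R_n(f).\tag{4}
$$
If $M_n(f)=0$, use $\iota=*$. Otherwise choose $x\in H_n$ and a sign with $\pm f(x)=M_n(f)$. As $l\to\infty$, the quantity $\pm(T_lf)(x)-2CP_l(f)$ tends to $M_n(f)>0$. This proves (4), and the lower estimate in (2) follows.

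So $P\mapsto\widetilde P$ maps $\mathcal P$ into itself, and it is a contraction with constant $1/10$. From now on $P$ is its fixed point.

Fix $n$ and $f$, and choose $c$ strictly between the two sides of (4). For all large $l$, the right side of (3) is less than $c$ whatever $x$ may be. For each remaining $l$, the second hypothesis makes it less than $c$ for all but finitely many $x$. By Lemma 1, and because the $v_\iota$ are $2$-Lipschitz, there are finitely many $a_\iota\ge0$, with sum $1$, such that
$$
P_n(f+h)-P_n(f)=\sum_\iota a_\iota\bigl(v_\iota(f+h)-v_\iota(f)\bigr)+O(\|h\|^2).
$$
Let $\Omega=\sup_{j,g}\omega(P_j,g)$, which is at most $4$. The form of $v_\iota$ gives $\omega(v_\iota,f)\le\Omega/10$, so $\omega(P_n,f)\le\Omega/10$. As $n$ and $f$ were arbitrary, $\Omega=0$. Every $P_n$ is therefore of class $\mathcal C^1$.

It remains to take account of the points outside $H_0$. Apply Lemma 1, with all $\epsilon_\iota=1$, to the family consisting of $P_0(f)+2$ and the numbers $\pm f(y)$ for $y\notin H_0$. Call the result $\Phi(f)$. The set where $|f|\ge M_0(f)+\frac12$ is compact and consists of isolated points, so it is finite. Thus $\Phi$ is convex, of class $\mathcal C^1$, and satisfies $\Phi(f)\ge\|f\|$.

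Put $\Psi(f)=\Phi(f)+\Phi(-f)-2\Phi(0)$. The Minkowski functional of $\{\Psi\le1\}$ is an equivalent norm. Convexity gives $\langle\Psi'(f),f\rangle\ge1$ when $\Psi(f)=1$, so this norm is of class $\mathcal C^1$ by the Implicit Function Theorem. ∎

**Remark.** If $H_n$ is empty for some $n$, then $P_l$ is constant for $l\ge n$, and downward induction shows that the norm is of class $\mathcal C^\infty$. Only the infinite length of the recursion confines the proof to first derivatives. We shall see that no other construction can do better.

## A scattered compact space

**Theorem 2.** *There is a scattered compact space $K$, of cardinality $\mathfrak c$, with the following properties:*

1. *$\mathcal C(K)$ has an equivalent norm of class $\mathcal C^1$;*
2. *no equivalent norm on $\mathcal C(K)$ has a locally uniformly continuous derivative, and so none is of class $\mathcal C^2$;*
3. *no equivalent norm on $\mathcal C(K)$ depends locally on finitely many functionals.*

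The starting point is a variant of the tree of injections into $\mathbb N$, familiar in renorming theory from [7]. Let $\Lambda$ consist of all functions
$$
t:\alpha\to\mathbb N\times\{1,\dots,5\}\qquad(\alpha<\omega_1)
$$
whose first component is injective and omits infinitely many integers. We write $\operatorname{rg}t$ for the range of that component. The set $\Lambda$ has cardinality $\mathfrak c$. It is ordered by extension $\preceq$, and $s\wedge t$ denotes the longest common initial segment of $s$ and $t$.

A non-empty node is a *successor* or a *limit* according to its domain. If $u$ is a successor, then $u^-$ is its immediate predecessor and $(n(u),i(u))$ is its last value.

A *cone* is a set
$$
[p,F]=\{t\in\Lambda:\ t\succeq p,\ \operatorname{rg}t\cap F=\emptyset\},
$$
where $F\subset\mathbb N$ is finite and disjoint from $\operatorname{rg}p$. If $t\in[p,F]$, then $[t,F]\subseteq[p,F]$, and all but finitely many immediate successors of $t$ lie in $[p,F]$. A set is *dense in* a cone $Q$ if it meets every cone contained in $Q$.

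We shall twice use the following *fusion* property. If the cones $[p_k,F_k]$ decrease, the nodes $p_k$ strictly increase, and $|F_k|\to\infty$, then $\bigcup_kp_k$ is a limit node belonging to all of the cones.

The next lemma is a form of pressing down for trees, in the spirit of Todorčević [10].

**Lemma 2.** *Suppose that the set of limit nodes is covered by sets $E_{s,m}$ $(s\in\Lambda,\ m\in\mathbb N)$, and that every member of $E_{s,m}$ properly extends $s$. Then some $E_{s,m}$ is dense in some cone.*

*Proof.* Otherwise every cone has a subcone missing any prescribed $E_{s,m}$. Each node has only countably many predecessors. By bookkeeping, we can therefore choose cones $[p_k,F_k]$ as in the fusion property so that, whenever $s\preceq p_k$ for some $k$, each $E_{s,m}$ is missed by one of the cones. The limit node $\bigcup_kp_k$ then belongs to no $E_{s,m}$. ∎

We now attach ladders to certain limit nodes, by a diagonalization of the kind used by Ciesielski and Pol [1].

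**Lemma 3.** *One can choose a set $\Delta$ of limit nodes and, for each $\delta\in\Delta$, an integer $N(\delta)\in\mathbb N$ and successor nodes $\delta_1\prec\delta_2\prec\cdots$ with union $\delta$, so that the following holds. If $N\in\mathbb N$, and $D$ is a set of successor nodes which is dense in a cone $Q$, then there is a countable $D_0\subseteq D$ for which*
$$
\{\delta\in\Delta\cap Q:\ N(\delta)=N\text{ and }\delta_j\in D_0\text{ for all }j\}
$$
*is uncountable.*

*Proof.* Consider families $(u_a)$ of successor nodes, indexed by finite binary words, with two properties: $u_{a0}$ and $u_{a1}$ are incomparable extensions of $u_a$, and the union along each infinite binary sequence belongs to $\Lambda$. Each such family gives $\mathfrak c$ different limit nodes.

There are $\mathfrak c$ pairs $(N,(u_a))$. List them in a sequence of length $\mathfrak c$, with each pair occurring uncountably often. At each stage choose an infinite binary sequence $b$ for which $\delta=\bigcup_ju_{b|j}$ has not been used before. Put $\delta$ into $\Delta$, with $N(\delta)=N$ and $\delta_j=u_{b|j}$.

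Given $D$ and $Q$, density lets us choose cones $[u_a,F_a]\subseteq Q$, decreasing as $a$ is extended, with $u_a\in D$, with $|F_a|$ at least the length of $a$, and with $u_{a0},u_{a1}$ incomparable. By fusion, $(u_a)$ is one of the families considered, and its limit nodes lie in $Q$. Let $D_0$ be the set of all $u_a$. ∎

As usual, $\subseteq^*$ and $=^*$ denote inclusion and equality modulo finite sets.

**Lemma 4.** *There are sets $A_t\subseteq\mathbb N$ $(t\in\Lambda)$ such that $A_\emptyset=\emptyset$, $A_s\cap A_t=^*A_{s\wedge t}$ for all $s,t$, and $A_t\setminus A_s$ is infinite whenever $s\prec t$.*

*Proof.* We construct sets $A_t\subseteq B_t$, with $B_t\setminus A_t$ infinite, such that $A_s\subseteq^*A_t$ and $B_t\subseteq^*B_s$ when $s\prec t$. Begin with $A_\emptyset=\emptyset$ and $B_\emptyset=\mathbb N$.

For the countably many immediate successors $u$ of $s$, choose pairwise disjoint infinite subsets $A'_u,B'_u$ of $B_s\setminus A_s$. Put $A_u=A_s\cup A'_u$ and $B_u=A_u\cup B'_u$.

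For a limit node $t$, take $s_1\prec s_2\prec\cdots$ with union $t$. The infinite sets $B_{s_k}\setminus A_{s_k}$ decrease modulo finite sets, so some infinite $R$ is almost contained in each of them. Put
$$
B_t=R\cup\bigcup_k(A_{s_k}\cap B_{s_1}\cap\dots\cap B_{s_k}),\qquad A_t=B_t\setminus R .
$$
This preserves the inductive conditions.

If $s\prec t$ and $u$ is the immediate successor of $s$ below $t$, then $A'_u\subseteq^*A_t\setminus A_s$. If $s,t$ are incomparable, let $u,v$ be the immediate successors of $s\wedge t$ below them. Then $A_{s\wedge t}\subseteq^*A_s\cap A_t\subseteq^*B_u\cap B_v=A_{s\wedge t}$. ∎

We can now define the space. For each finite sequence $\sigma$ of members of $\Delta$, including the empty sequence, the *sheet* $L_\sigma$ consists of

- the *principal points* $(\sigma,t)$, for $t\in\Lambda$;
- the *satellites* $(\sigma,t,n,i)$ of $(\sigma,t)$, for $n\in\mathbb N$ and $1\le i\le5$.

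Thus each principal point has five infinite columns of satellites. Let $L$ be the union of all the sheets.

A successor node $u$ selects an initial piece of one column of its predecessor:
$$
O_\sigma(u)=\{(\sigma,u^-,n,i(u)):\ n\le n(u)\}.
$$
If $\sigma=\tau^\frown\delta$, we use the other four columns along the ladder of $\delta$ to define the *blocks*
$$
Z_{\sigma,j}=\{(\tau,\delta_j^-,n,i):\ n\le N(\delta),\ i\ne i(\delta_j)\}\qquad(j\in\mathbb N).
$$
These are disjoint finite subsets of the preceding sheet $L_\tau$. When $\sigma$ is empty, put $Z_{\sigma,j}=\emptyset$. Finally, set
$$
V_{\sigma,t}=\{(\sigma,s):s\preceq t\}\ \cup\bigcup_{\substack{u\preceq t\\u\text{ a successor}}}O_\sigma(u)\ \cup\bigcup_{j\in A_t}Z_{\sigma,j}.
$$
Let $\mathcal V$ consist of all the sets $V_{\sigma,t}$ and all singletons of satellites. Give $L$ the coarsest topology in which the members of $\mathcal V$ are open and closed.

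**Lemma 5.** *The space $L$ is locally compact and scattered, and each $V_{\sigma,t}$ is compact. For non-empty $t$, a neighbourhood base at $(\sigma,t)$ is given by the sets*
$$
V_{\sigma,t}\setminus(V_{\sigma,s}\cup F),\qquad s\prec t,\quad F\text{ a finite set of satellites}.
$$
*The indicators of the members of $\mathcal V$ span a dense subspace of $\mathcal C_0(L)$.*

*Proof.* We first check that, modulo finite sets of satellites,
$$
V_{\sigma,s}\cap V_{\sigma,t}=V_{\sigma,s\wedge t},\qquad V_{\sigma,s}\cap V_{\tau,t}=\emptyset\quad(\sigma\ne\tau).\tag{5}
$$
The first relation follows from Lemma 4.

For the second, the two sets can meet in only two cases, up to symmetry. Suppose that $\sigma=\tau^\frown\delta$. If $Z_{\sigma,j}$ meets $O_\tau(u)$ with $u\preceq t$, then $u$ and $\delta_j$ are different immediate successors of the same node. That node is $t\wedge\delta$, so there is at most one such $j$. Suppose instead that $\sigma=\rho^\frown\delta$ and $\tau=\rho^\frown\delta'$. The sequences $(\delta_j^-)$ and $((\delta'_j)^-)$ have only finitely many common terms, since infinitely many would force $\delta=\delta'$. This proves (5).

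The members of $\mathcal V$ separate points, so $L$ is Hausdorff. The description of neighbourhoods follows from (5). Since $V_{\sigma,\emptyset}$ is a singleton, that description shows by induction on the length of $t$ that $V_{\sigma,t}$ is compact. Every point thus has a countable compact neighbourhood, and so $L$ is scattered. By (5) again, the span of the indicators is an algebra. It is dense by the Stone–Weierstrass theorem. ∎

**Lemma 6.** *The space $\mathcal C_0(L)$ has an equivalent $\mathcal C^1$ norm.*

*Proof.* Let $H_0$ be the set of all principal points. For $l\ge1$, let $H_l$ be the set of principal points in sheets $L_{\tau^\frown\delta}$ with $N(\delta)\ge l$. These sets are closed and decreasing, with empty intersection, and the points outside $H_0$ are isolated. Define
$$
(T_lf)(\sigma,t)=f(\sigma,t)-\sum_{i=1}^5f(\sigma,t,l,i).
$$
We verify the hypotheses of Theorem 1 with $C=6$. Since $\|T_l\|\le6$, it is enough to consider $f$ in the dense subspace of Lemma 5. A member of $\mathcal V$ contains only finitely many satellites of any one principal point, and this gives the first hypothesis.

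For the second, fix $l$ and $\sigma$. The value of $T_l1_{V_{\sigma,t}}$ at $(\sigma,s)$ is zero unless $s=t$, or $s=u^-$ for some $u\preceq t$ with $n(u)<l$. There are only finitely many such $s$, because the first component of $t$ is injective.

Let $g$ be a finite linear combination of the functions $1_{V_{\sigma,t}}$, with $\sigma$ still fixed. We have just seen that $T_lg$ has finite support in $L_\sigma$. It vanishes outside $L_\sigma$ unless $\sigma=\tau^\frown\delta$ with $N(\delta)\ge l$. In that case its only other non-zero values occur at the points $(\tau,\delta_j^-)$, where it equals $-4$ times the constant value of $g$ on $Z_{\sigma,j}$. Since $g$ has finite range, the set where $|g|>\sup_s|g(\sigma,s)|$ is compact. It consists of satellites, so it is finite.

Now write $f$ as a finite sum of such functions $g$, belonging to different sheets, plus a function supported on finitely many satellites. On the principal points of each sheet, $f$ agrees with the corresponding $g$. The sets $\{(\tau,\delta_j^-):j\in\mathbb N\}$ arising from different sheets have finite intersections. Hence $|T_lf|\le4M_l(f)$ outside a finite set. ∎

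## The failure of higher smoothness

Let $\phi$ be a convex $1$-Lipschitz function on the space $\mathcal C_0(L)$ just constructed. A measure $\mu$ is a *$\gamma$-subgradient* of $\phi$ at $f$ if
$$
\phi(f+h)\ge\phi(f)+\langle\mu,h\rangle-\gamma\qquad\text{for all }h .
$$
Such a measure has norm at most $1$. We call $\phi$ *tight* if, for every $f$ and every $c>0$, there are $\gamma>0$ and a finite set $G\subset L$ such that
$$
|\mu(\{x\})|<c\qquad(x\notin G)
$$
for all $\gamma$-subgradients $\mu$ at $f$.

If $\phi$ is Fréchet differentiable, it is tight, because for small $\gamma$ all $\gamma$-subgradients at $f$ are close in norm to $\phi'(f)$. It is also tight if it depends locally on finitely many functionals. Indeed, suppose that $\xi_1,\dots,\xi_m$ determine $\phi$ on the ball of centre $f$ and radius $\rho$. A $\gamma$-subgradient at $f$ then has norm at most $\gamma/\rho$ on $\bigcap_i\ker\xi_i$, so it lies within $\gamma/\rho$ of the span of the $\xi_i$. Bounded subsets of that span are relatively compact in $\ell_1(L)$, and tightness follows.

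**Theorem 3.** *Let $\phi$ be a tight, convex, $1$-Lipschitz function on $\mathcal C_0(L)$ with $\inf_{\|g\|=1}\phi(g)>\phi(0)$. Then there are a convergent sequence $(f_k)$ and, for each $k\ge1$, disjointly supported functions $b_{k,j}$ $(j\in\mathbb N)$ of norm $2^{-k}$, such that*
$$
\inf_j\phi(f_k+b_{k,j})>\phi(f_k).
$$

The idea is as follows. A tight function has to distinguish the last principal point of $V_{\sigma,t}$ from the earlier ones. This forces certain subgradients to give negative mass to all five columns of satellites. If a branch continues through the lightest column, the value of such a subgradient falls by some amount $w$. Lowering the other four columns by $\frac12$ then raises it by at least $2w$. These other columns accumulate at the next sheet, so the situation recurs there at half the scale.

To make this precise, let $t$ be a limit node. Write $Y_{\sigma,t}$ for the closed span of the functions $1_{V_{\sigma,s}}$ $(s\preceq t)$ and $1_{Z_{\sigma,j}}$ $(j\in\mathbb N)$, and put
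$$
\Gamma_{\sigma,t}=\{g\in Y_{\sigma,t}:\ 0\le g\le1,\ g(\sigma,t)=1\}.
$$
A triple $(f,\sigma,r)$, with $r$ a non-zero real number, is *active* if there is $\eta>0$ such that
$$
\phi(f+rg)\ge\phi(f)+\eta\qquad\text{for all limit nodes }t\text{ and all }g\in\Gamma_{\sigma,t}.
$$

**Lemma 7.** *Let $\phi$ be tight, convex and $1$-Lipschitz, and let $(f,\sigma,r)$ be active. Then there are $\delta\in\Delta$ and $f'$, with $\|f'-f\|\le|r|$, such that $(f',\sigma^\frown\delta,-r/2)$ is active and*
$$
\inf_j\phi\bigl(f'-\tfrac r2\,1_{Z_{\sigma^\frown\delta,j}}\bigr)>\phi(f').
$$

*Proof.* The function $g\mapsto\phi(f+rg)/|r|$ is again tight, convex and $1$-Lipschitz. So we may assume that $f=0$ and $r=1$. Let $\eta$ witness activity. We omit the subscript $\sigma$ from $V_{\sigma,t}$, $Z_{\sigma,j}$, $Y_{\sigma,t}$ and $\Gamma_{\sigma,t}$.

*Step 1: subgradients with an atom.* Let $t$ be a limit node. The set $\Gamma_t$ is non-empty, closed and convex, with diameter at most $1$. By (1), there are $g_t\in\Gamma_t$ and a subgradient $\mu_t$ at $g_t$ such that $\langle\mu_t,g-g_t\rangle\ge-\eta/2$ for all $g\in\Gamma_t$. Also $\langle\mu_t,g_t\rangle\ge\phi(g_t)-\phi(0)\ge\eta$. Hence $\langle\mu_t,g\rangle\ge\eta/2$ on $\Gamma_t$.

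For $s\prec t$, the set $V_s\setminus V_t$ is a finite union of blocks. The indicator of $V_t\setminus(V_s\cup Z_1\cup\dots\cup Z_J)$ therefore belongs to $\Gamma_t$. As $s$ increases to $t$ and $J\to\infty$, these indicators converge pointwise to that of $\{(\sigma,t)\}$. Consequently
$$
\mu_t(\{(\sigma,t)\})\ge\eta/2.\tag{6}
$$

*Step 2: stabilization.* For each limit node $t$, tightness gives a rational $\epsilon>0$ and a finite set $G_t$ such that every $25\epsilon$-subgradient at $g_t$ has mass of modulus less than $\eta/2$ at each point outside $G_t$. Next choose a node $p\prec t$, integers $N,J$ and a function $h$ with the following properties.

- (a) No point $(\sigma,s)$ with $p\prec s\prec t$ belongs to $G_t$.
- (b) The function $h$ is a finite rational combination of the $1_{V_s}$ $(s\preceq p)$ and the $1_{Z_j}$, and $\|g_t-1_{V_t}-h\|<\epsilon$.
- (c) We have $|\mu_t|(W_t)<\epsilon$, where
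$$
W_t=\{(\sigma,s,n,i):p\prec s\prec t\}\cup\{(\sigma,t,n,i):n>N\}\cup\bigcup_{j>J}Z_j .
$$

Condition (b) can be met because $g_t(\sigma,t)=1$, and $1_{V_t}$ is the only generator of $Y_t$ that does not vanish at $(\sigma,t)$. Condition (c) can be met because the sets in question decrease to the empty set as $p$ increases to $t$ and $N,J\to\infty$.

For a given $p$, there are only countably many possibilities for
$$
\epsilon,\quad N,\quad J,\quad h,\quad A_t\cap\{1,\dots,J\},\quad\lfloor\phi(g_t)/\epsilon\rfloor .
$$
By Lemma 2 there are a cone $Q$ and a set $E\subseteq Q$ of limit nodes, dense in $Q$, on which $p$ and all these data are constant. From now on the letters denote their constant values. Note that every member of $E$ properly extends $p$.

*Step 3: the masses of the columns.* For $s\in E$ and $1\le i\le5$, put
$$
w_i(s)=-\mu_s\bigl(\{(\sigma,s,n,i):n\le N\}\bigr).
$$
For a node $u$, let $U(u)$ consist of the points $(\sigma,v)$ with $v\succeq u$, together with their satellites. Call an immediate successor $u$ of $s\in E$ *suitable* if
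$$
u\in Q,\qquad n(u)\ge N,\qquad|\mu_s|(U(u))<\epsilon .
$$
The sets $U(u)$ belonging to different immediate successors are disjoint. So all but finitely many immediate successors of $s$ are suitable, and $i(u)$ takes each of its five values on infinitely many of them.

Let $u$ be a suitable successor of $s\in E$, and let $t\in E$ extend $u$. The sets $A_s$ and $A_t$ agree up to $J$. Hence $1_{V_t}-1_{V_s}$ differs from the indicator of $\{(\sigma,s,n,i(u)):n\le N\}$ by a function of modulus at most $1$ that vanishes outside $W_s\cup U(u)$. By (b), the function $g_t-g_s$ is within $2\epsilon$ of $1_{V_t}-1_{V_s}$. It follows that
$$
\langle\mu_s,g_t-g_s\rangle\ge-w_{i(u)}(s)-4\epsilon .
$$
Since $\mu_s$ is a subgradient at $g_s$ and $|\phi(g_s)-\phi(g_t)|<\epsilon$, we obtain
$$
\phi(g_t+k)\ge\phi(g_t)+\langle\mu_s,k\rangle-w_{i(u)}(s)-5\epsilon\qquad(k\in\mathcal C_0(L)).\tag{7}
$$

Now $p\prec s\prec t$, so $(\sigma,s)\notin G_t$. By (6), the measure $\mu_s$ has mass at least $\eta/2$ at that point. It is therefore not a $25\epsilon$-subgradient at $g_t$, and (7) forces $w_{i(u)}(s)>20\epsilon$. Every suitable $u$ does have an extension in $E$, by density. Thus
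$$
w_i(s)>20\epsilon\qquad(s\in E,\ 1\le i\le5).\tag{8}
$$

*Step 4: the next sheet.* Let $D$ be the set of suitable successors $u$ of members $s$ of $E$ for which $w_{i(u)}(s)=\min_iw_i(s)$. Every cone contained in $Q$ contains some $s\in E$ and all but finitely many of its immediate successors. So $D$ is dense in $Q$.

Apply Lemma 3 to $D$, $Q$ and $N$, obtaining a countable set $D_0$. The measures $\mu_{u^-}$ $(u\in D_0)$ are carried by countably many sheets. We can therefore choose $\delta\in\Delta\cap Q$, with $N(\delta)=N$ and all $\delta_j\in D_0$, such that all these measures vanish on the sheet $L_{\sigma'}$, where $\sigma'=\sigma^\frown\delta$. Choose $t\in E$ extending $\delta$, and put $f'=g_t$. Then $\|f'\|\le1$.

Let $v$ be a limit node. Suppose that $g\in Y_{\sigma',v}$, that $0\le g\le1$, and that $g\ge\frac34$ on some block $Z_{\sigma',j}$. We claim that
$$
\phi(f'-\tfrac12g)\ge\phi(f')+4\epsilon.\tag{9}
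$$
Write $u=\delta_j$, $s=u^-$ and $w=w_{i(u)}(s)$. The function $g$ is constant on each block $Z_{\sigma',m}$, and vanishes outside $L_{\sigma'}$ and these blocks. The blocks with $m<j$ lie in $W_s$, and those with $m>j$ lie in $U(u)$. The measure $\mu_s$ vanishes on $L_{\sigma'}$, and
$$
-\mu_s(Z_{\sigma',j})=\sum_{i\ne i(u)}w_i(s)\ge4w .
$$
Hence $\langle\mu_s,-\frac12g\rangle\ge\frac32w-\epsilon$. By (7) and (8),
$$
\phi(f'-\tfrac12g)-\phi(f')\ge\tfrac12w-6\epsilon>4\epsilon ,
$$
which proves the claim.

The claim applies to each $g=1_{Z_{\sigma',j}}$. It also applies to every $g\in\Gamma_{\sigma',v}$: by Lemmas 4 and 5, every neighbourhood of $(\sigma',v)$ contains a block $Z_{\sigma',j}$, and $g$ is continuous with $g(\sigma',v)=1$. So (9) gives both conclusions of the lemma. ∎

*Proof of Theorem 3.* By hypothesis the triple $(f_0,\sigma_0,r_0)=(0,\emptyset,1)$ is active. Repeated use of Lemma 7 gives active triples $(f_k,\sigma_k,r_k)$ with $r_k=(-\frac12)^k$ and $\|f_{k+1}-f_k\|\le2^{-k}$. The sequence $(f_k)$ converges, and we take $b_{k,j}=r_k1_{Z_{\sigma_k,j}}$. ∎

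*Proof of Theorem 2.* Let $K$ be the one-point compactification of $L$. It is scattered and has cardinality $\mathfrak c$. Since $\mathcal C(K)$ is isomorphic to $\mathcal C_0(L)\oplus_2\mathbb R$, Lemma 6 gives the first assertion.

Suppose that some equivalent norm $|||\cdot|||$ on $\mathcal C(K)$ has a locally uniformly continuous derivative, or depends locally on finitely many functionals. Restrict it to $\mathcal C_0(L)$, and scale it so that $a\|g\|\le|||g|||\le\|g\|$ for some $a>0$. Take a non-negative, convex, $1$-Lipschitz $\mathcal C^\infty$ function $\theta$ that vanishes exactly on $(-\infty,a/2]$, and put $\phi(g)=\theta(|||g|||)$.

The function $\phi$ has the same local property as the norm, now at every point, so it is tight. Let $f_k$ and $b_{k,j}$ be given by Theorem 3, and let $f_\infty=\lim_k f_k$.

In the first case, $\phi'$ is uniformly continuous on a ball about $f_\infty$. For large $k$ that ball contains the ball of centre $f_k$ and radius $2^{1-k}$. The conclusion of Theorem 3 then contradicts Proposition 1.

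In the second case, $\phi$ is determined on a ball about $f_\infty$ by functionals $\xi_1,\dots,\xi_m$. For fixed $k$, the sequence $(b_{k,j})_j$ is weakly null, so its distance from $\bigcap_i\ker\xi_i$ tends to $0$. As $\phi$ is Lipschitz, for large $k$ we get $\phi(f_k+b_{k,j})\to\phi(f_k)$ as $j\to\infty$. This again contradicts Theorem 3. ∎

The example leaves open whether an equivalent $\mathcal C^2$ norm on a space $\mathcal C(K)$ always implies the existence of an equivalent $\mathcal C^\infty$ norm.
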